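\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\sc A short proof of the linearity of order-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens, van Gaans and van Imhoff proved that order-isomorphisms between upper sets of Archimedean partially ordered vector spaces are affine, provided the cone of the domain space is generating and is the inf-sup hull of the sums of its engaged extreme vectors. We give a short, self-contained proof of this theorem. It is based on the periods of the increments $x\mapsto f(x+p)-f(x)$ and on a direct proof of the parallelogram identity of Noll and Sch\"affer. The method also removes the separability and completeness assumptions from a related result on order unit spaces.
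\end{abstract}

\section{Introduction}

An order-isomorphism is a bijection $f$ such that $x\le y$ if and only if $f(x)\le f(y)$. Although this definition does not mention addition, there are many partially ordered vector spaces on which it forces $f$ to be affine. The purpose of this paper is to give a short explanation of this rigidity.

The first results, by Alexandrov and Ov\v{c}innikova \cite{AO} and by Zeeman \cite{Z}, concern the causal order of Minkowski space. Alexandrov \cite{A} went on to treat finite dimensional cones whose extreme rays are all \emph{engaged}, meaning that each is spanned by the remaining ones, and the finite dimensional picture was completed by Artstein-Avidan and Slomka \cite{AAS}. In arbitrary dimension, Noll and Sch\"affer \cite{NS} dealt with cones in which every element is a finite sum of engaged extreme vectors. This excludes the positive operators on an infinite dimensional Hilbert space, for which linearity is due to Moln\'ar \cite{M}.

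Lemmens, van Gaans and van Imhoff \cite{LGI} found a theorem that covers both cases. Write $[0,\infty)_{\mathcal{R}_E}$ for the set of finite sums of engaged extreme vectors of a cone $C$. Its \emph{inf-sup hull} consists of the vectors $\inf_{\alpha\in A}(\sup_{\beta\in B}p_{\alpha,\beta})$, where $A$ and $B$ are any index sets, $p_{\alpha,\beta}\in[0,\infty)_{\mathcal{R}_E}$, and the suprema and the infimum exist.

\begin{theorem}[{\cite[Theorem 1.1]{LGI}}]\label{main}
Let $(X,C)$ and $(Y,K)$ be Archimedean partially ordered vector spaces. Assume that $(X,C)$ is directed and that $C$ is the inf-sup hull of $[0,\infty)_{\mathcal{R}_E}$. Then every order-isomorphism $f\colon U\to V$ between upper sets $U\subseteq X$ and $V\subseteq Y$ is affine.
\end{theorem}

The result of \cite{LGI} was applied to JB-algebras by van Imhoff and Roelands \cite{IR}. For complete order unit spaces, Walsh \cite{W} has given a different criterion in terms of the state space. We know of no proof of Theorem \ref{main} in its full generality other than the one in \cite{LGI}.

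Our proof keeps several ideas from earlier work. From Noll and Sch\"affer \cite{NS}, as presented in \cite{LGI}, we take the description of extreme rays by totally ordered intervals, the identity
\begin{equation}\label{par}
f(x+r+s)-f(x+s)=f(x+r)-f(x)
\end{equation}
for extreme vectors $r$ and $s$ on different rays, the use of three parallel half-lines to prove it, and the role of engaged rays. The use of suprema and infima comes from \cite{LGI}.

There are two simplifications. First, the proof of \eqref{par} in \cite[Lemma 3.3]{LGI} is a case analysis of half-lines and planes in three dimensions. We replace it by one formula, in which a coordinate is bounded along a ray and so must vanish. Second, we study the set of \emph{all} pairs $(r,s)\in C\times C$ that satisfy \eqref{par} for every $x$. This relation is symmetric, and in each variable it is stable under sums, differences, suprema and infima. It follows at once that it is all of $C\times C$. This makes unnecessary the identities for signed sums of extreme vectors, the scalar functions attached to the rays, the computation of convex combinations and the interchange of nested infima and suprema, which occupy \cite[3.4--3.14]{LGI}.

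The proof is contained in Sections \ref{prelim} and \ref{lin} and relies on no outside results. Sections \ref{hilbert} and \ref{related} give applications.

\section{Preliminaries}\label{prelim}

All vector spaces are real, and $\R_+=[0,\infty)$. A \emph{partially ordered vector space} $(X,C)$ is a vector space $X$ with a convex cone $C$ satisfying $C\cap-C=\{0\}$, where $x\le y$ means $y-x\in C$. We write $[0,p]=\{y\colon 0\le y\le p\}$. The space is \emph{directed} if any two vectors have a common upper bound, or equivalently if $X=C-C$. A set $U\subseteq X$ is an \emph{upper set} if $U+C\subseteq U$. A map on $U$ is \emph{affine} if it is the restriction of a linear map plus a constant.

The space is \emph{Archimedean} if $y\le0$ whenever there is $p\in C$ with $ny\le p$ for all $n\ge1$. Applying this to $\pm(y-\mu p)$, we get for $p\in C$, $y\in X$ and $\mu\in\R$ that
\begin{equation}\label{squeeze}
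(\mu-\varepsilon)p\le y\le(\mu+\varepsilon)p\ \text{ for all }\varepsilon>0\qquad\Longrightarrow\qquad y=\mu p.
\end{equation}
Throughout the paper $(X,C)$ and $(Y,K)$ are Archimedean.

If a non-empty subset of $C$ has a supremum or infimum in $X$, then that vector lies in $C$ and is also the supremum or infimum in the partially ordered set $C$. We may therefore take suprema and infima in $C$, and likewise in $K$.

Two non-zero vectors of $C$ are \emph{parallel} if one is a multiple of the other. A non-zero $r\in C$ is \emph{extreme} if $[0,r]\subseteq\R_+r$. Thus, if an extreme vector is a sum of non-zero vectors of $C$, then it is parallel to each of them. An extreme vector $r$ is \emph{engaged} if it is a linear combination of extreme vectors that are not parallel to $r$.

The next two lemmas are known; see \cite[Lemma 1.44]{AT} and \cite[Proposition 1]{NS}.

\begin{lemma}\label{three}
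Three pairwise non-parallel extreme vectors are linearly independent.
\end{lemma}

\begin{proof}
Write a non-trivial linear relation as an equality of two sums with strictly positive coefficients, with no vector on both sides. Neither sum is empty, since $C\cap-C=\{0\}$. So one of them has a single term. This term is extreme, and hence parallel to the terms on the other side, a contradiction.
\end{proof}

\begin{lemma}\label{rays}
Let $g\colon C\to K$ be an order-isomorphism. If $r\in C$ is extreme, then $g(r)$ is extreme and $g(\R_+r)=\R_+g(r)$.
\end{lemma}

\begin{proof}
A non-zero $r\in C$ is extreme if and only if $[0,r]$ is totally ordered. Indeed, necessity is clear. Conversely, let $[0,r]$ be totally ordered and $y\in[0,r]$. Then $\mu=\sup\{\lambda\in[0,1]\colon\lambda r\le y\}$ satisfies $(\mu-\varepsilon)r\le y\le(\mu+\varepsilon)r$ for all $\varepsilon>0$, so $y=\mu r$ by \eqref{squeeze}.

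Moreover, two extreme vectors are parallel if and only if they are comparable. The same descriptions hold in $K$. As $g(0)=0$, both $g$ and $g^{-1}$ preserve extreme vectors and parallelism between them, which proves the lemma.
\end{proof}

\section{Linearity of order-isomorphisms}\label{lin}

Fix an order-isomorphism $f\colon U\to V$ between non-empty upper sets $U\subseteq X$ and $V\subseteq Y$. For $x\in U$, the map $f$ sends $x+C$ onto $f(x)+K$. Hence
\[
f_x\colon C\to K,\qquad f_x(p)=f(x+p)-f(x),
\]
is an order-isomorphism. By definition,
\begin{equation}\label{cocycle}
f_x(p+q)=f_x(p)+f_{x+p}(q)\qquad(x\in U,\ p,q\in C).
\end{equation}
Our aim is to show that $f_x$ does not depend on $x$. For $p\in C$ we therefore consider the set of \emph{periods} of the map $x\mapsto f_x(p)$,
\[
\Pi(p)=\{q\in C\colon f_{x+q}(p)=f_x(p)\text{ for all }x\in U\}.
\]
Clearly $0\in\Pi(p)$.

\begin{lemma}\label{periods}
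For $p,q,q'\in C$ the following hold.
\begin{enumerate}[(i)]
\item $q\in\Pi(p)$ if and only if $p\in\Pi(q)$.
\item If $q\in\Pi(p)$, then $q'\in\Pi(p)$ if and only if $q+q'\in\Pi(p)$.
\item If a subset of $\Pi(p)$ has a supremum or an infimum in $C$, then this vector belongs to $\Pi(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The expression $f_{x+q}(p)-f_x(p)=f(x+p+q)-f(x+p)-f(x+q)+f(x)$ is symmetric in $p$ and $q$.

(ii) If $q\in\Pi(p)$, then $f_{x+q'+q}(p)=f_{x+q'}(p)$ for all $x\in U$.

(iii) By (i), $\Pi(p)$ is the set on which $f_{x+p}$ and $f_x$ agree for every $x\in U$. Both maps are order-isomorphisms from $C$ onto $K$. So if $S\subseteq\Pi(p)$ has a supremum in $C$, then
\[
f_{x+p}(\sup S)=\sup f_{x+p}(S)=\sup f_x(S)=f_x(\sup S).
\]
The argument for infima is the same.
\end{proof}

We next prove the parallelogram identity \eqref{par}.

\begin{lemma}\label{parallelogram}
If $r,s\in C$ are non-parallel extreme vectors, then $s\in\Pi(r)$.
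\end{lemma}

\begin{proof}
Let $x\in U$ and put
\[
u=f_x(r),\qquad u'=f_{x+s}(r),\qquad v=f_x(s),\qquad v'=f_{x+r}(s).
\]
We must show that $u'=u$. These four vectors are extreme by Lemma \ref{rays}, and $u+v'=f_x(r+s)=v+u'$ by \eqref{cocycle}. Since $r$ and $r+s$ lie outside $\R_+s$, their images $u$ and $v+u'$ under $f_x$ lie outside $\R_+v$. So $v$ is parallel to neither $u$ nor $u'$.

Suppose that $u$ and $u'$ are not parallel. Then $u,u',v$ are linearly independent by Lemma \ref{three}. For $t\ge0$, Lemma \ref{rays} applied to $f_{x+tr}$ gives a number $0<\theta_t<1$ such that
\[
f(x+tr+s/2)=(1-\theta_t)f(x+tr)+\theta_tf(x+tr+s).
\]
Subtracting the same equation for $t=0$, we obtain
\begin{equation}\label{key}
f_{x+s/2}(tr)=(1-\theta_t)f_x(tr)+\theta_tf_{x+s}(tr)+(\theta_t-\theta_0)v.
\end{equation}
By Lemma \ref{rays}, $f_x(tr)\in\R_+u$ and $f_{x+s}(tr)\in\R_+u'$, while the left-hand side runs through the whole ray of the extreme vector $w=f_{x+s/2}(r)$. So this ray lies in the span of $u,u',v$, and its $v$-coordinate $\theta_t-\theta_0$ is bounded. A linear functional that is bounded on a ray vanishes on it, so $\theta_t=\theta_0$ for all $t$. For $t=1$, equation \eqref{key} now reads $w=(1-\theta_0)u+\theta_0u'$. As $w$ is extreme, $u$ and $u'$ are both parallel to $w$, a contradiction.

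Thus $u'=\lambda u$ for some $\lambda$. Exchanging $r$ and $s$ gives $v'=\mu v$ for some $\mu$. Then $u+\mu v=v+\lambda u$, and $\lambda=1$ because $u$ and $v$ are linearly independent.
\end{proof}

For engaged vectors the assumption of non-parallelism can be dropped.

\begin{lemma}\label{engaged}
If $r\in C$ is an engaged extreme vector, then $\Pi(r)$ contains every extreme vector.
\end{lemma}

\begin{proof}
As $r$ is engaged, every extreme vector $s$ is a linear combination of extreme vectors not parallel to $r$. Hence $q+s=q'$, where $q$ and $q'$ are (possibly empty) sums of such vectors. By Lemmas \ref{parallelogram} and \ref{periods}(ii) we have $q,q'\in\Pi(r)$, and so $s\in\Pi(r)$ by Lemma \ref{periods}(ii).
\end{proof}

The theorem now follows by using the hypothesis on $C$ twice, once in each variable.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{periods}(ii) and (iii), a set $\Pi(p)$ that contains all engaged extreme vectors contains the inf-sup hull of their sums, and so equals $C$. Lemma \ref{engaged} therefore gives $\Pi(r)=C$ for every engaged $r$. By Lemma \ref{periods}(i), this says that every $\Pi(p)$ contains all engaged extreme vectors. Hence $\Pi(p)=C$ for all $p\in C$, that is, $f_z=f_x$ whenever $x\in U$ and $z\ge x$.

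As $X$ is directed, all the maps $f_x$ are equal to one map $g\colon C\to K$, which is additive by \eqref{cocycle}. So $L(p-q)=g(p)-g(q)$ defines an additive, order preserving map $L$ from $X=C-C$ to $Y$. Being additive, $L$ is $\mathbb{Q}$-linear. For $p\in C$, $\mu\in\R$ and rationals $\alpha<\mu<\beta$ we thus have $\alpha L(p)\le L(\mu p)\le\beta L(p)$, and \eqref{squeeze} yields $L(\mu p)=\mu L(p)$. Hence $L$ is linear.

Finally, let $x,y\in U$ and choose $z\ge x,y$. Then $f(x)+L(z-x)=f(z)=f(y)+L(z-y)$, so $f-L$ is constant on $U$.
\end{proof}

\section{Self-adjoint operators on a Hilbert space}\label{hilbert}

For the space $B(H)_{\mathrm{sa}}$ of bounded self-adjoint operators on a Hilbert space $H$, the hypothesis of Theorem \ref{main} can also be checked quickly. Suprema alone suffice, by an argument of Busch and Gudder \cite[Theorem 1]{BG}. We recover Moln\'ar's theorem \cite{M} in the form given in \cite[Theorem 4.1]{LGI}.

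\begin{theorem}
If $\dim H\ge2$, then all order-isomorphisms between upper sets of $B(H)_{\mathrm{sa}}$ are affine.
\end{theorem}

\begin{proof}
The space is directed and Archimedean. For $\xi\ne0$ let $Q_\xi=\langle\,\cdot\,,\xi\rangle\xi$. An operator in $[0,Q_\xi]$ vanishes on $\xi^\perp$, so $Q_\xi$ is extreme. It is engaged, since $2Q_\xi=Q_{\xi+\eta}+Q_{\xi-\eta}-2Q_\eta$ for any $\eta$ linearly independent of $\xi$.

Let $A\ge0$ be non-zero. If $\langle A\zeta,\zeta\rangle>0$, put $\xi=\langle A\zeta,\zeta\rangle^{-1/2}A\zeta$. Then $Q_\xi\le A$ by the Cauchy--Schwarz inequality for the form $\langle A\,\cdot\,,\cdot\,\rangle$, and $\langle Q_\xi\zeta,\zeta\rangle=\langle A\zeta,\zeta\rangle$. Hence $A=\sup\{Q_\xi\colon Q_\xi\le A\}$, and Theorem \ref{main} applies.
\end{proof}

\section{Related results}\label{related}

The three lemmas of Section \ref{lin} do not use the hypotheses of Theorem \ref{main} on $(X,C)$ beyond the Archimedean property, so they give information about other cones as well. Let $C_E$ be the smallest subset of $C$ that contains $0$ and the engaged extreme vectors, and is closed under sums, under differences that lie in $C$, and under suprema and infima that exist in $C$. It contains the inf-sup hull of $[0,\infty)_{\mathcal{R}_E}$. It is a cone, because $\lambda C_E$ has the same defining properties for each $\lambda>0$. The following statement contains \cite[Theorem 3.10 and Proposition 3.14]{LGI}.

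\begin{proposition}\label{hull}
If $f\colon U\to V$ is an order-isomorphism between upper sets and $x\in U$, then $f_x$ is additive and positively homogeneous on $C_E$.
\end{proposition}

\begin{proof}
By Lemma \ref{periods}, $C_E\subseteq\Pi(p)$ as soon as $\Pi(p)$ contains all engaged extreme vectors. This is so for engaged $p$ by Lemma \ref{engaged}, and then for all $p\in C_E$ by symmetry. Now \eqref{cocycle} shows that $f_x$ is additive on $C_E$. So it commutes there with multiplication by non-negative rationals, and by monotonicity and \eqref{squeeze} also with multiplication by non-negative reals.
\end{proof}

Recall that $e\in C$ is an \emph{order unit} if each $x\in X$ satisfies $-\lambda e\le x\le\lambda e$ for some $\lambda\ge0$. The infimum of these $\lambda$ then defines a norm $\|x\|_e$. In \cite[Theorem 5.4]{LGI} the conclusion of the next theorem is obtained when the inf-sup hull contains an order unit and one of the two spaces is separable and complete. For complete spaces, compare also \cite{W}. We use the Mazur--Ulam theorem \cite{MU}, which states that a surjective isometry between real normed spaces is affine.

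\begin{theorem}
If $C_E$ contains an order unit $e$ of $(X,C)$ and $(Y,K)$ is directed, then every order-isomorphism $f\colon U\to V$ between upper sets is affine.
\end{theorem}

\begin{proof}
We may assume that $U\neq\emptyset$. Proposition \ref{hull} gives $f(x+\lambda e)=f(x)+\lambda f_x(e)$ for $x\in U$ and $\lambda\ge0$. Let $x,y\in U$ and choose $m\ge0$ with $x\le y+me$. Applying $f$ to $x+ne\le y+(m+n)e$, we get
\[
n\bigl(f_x(e)-f_y(e)\bigr)\le f(y+me)-f(x)\qquad\text{for all }n\ge1,
\]
so $f_x(e)\le f_y(e)$. By symmetry, $e'=f_x(e)$ is independent of $x$. It is an order unit of $Y$, since $f_x$ maps $[0,\lambda e]$ onto $[0,\lambda e']$ and $Y=K-K$.

For $x\in X$ set $F(x)=f(x+\lambda e)-\lambda e'$, where $\lambda$ is so large that $x+\lambda e\in U$. This does not depend on $\lambda$, and $F$ extends $f$. Moreover, $F$ is an order-isomorphism of $X$ onto $Y$, whose inverse is $y\mapsto f^{-1}(y+\lambda e')-\lambda e$ for large $\lambda$, and $F(x+\mu e)=F(x)+\mu e'$ for all $\mu\in\R$. Hence $-\mu e\le x-y\le\mu e$ if and only if $-\mu e'\le F(x)-F(y)\le\mu e'$. So $F$ is an isometry of $(X,\|\cdot\|_e)$ onto $(Y,\|\cdot\|_{e'})$, and is therefore affine.
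\end{proof}

\end{document}
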